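\documentclass[11pt]{amsart}

\newcommand{\FF}{{\mathbf F}_{q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\EE}{\operatorname*{\mathbf E}}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\Car}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Digits of Irreducible Polynomials in Several Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polynomials over a finite field are expanded here in any number of
pairwise coprime bases at once. We prove a joint central limit theorem
for their digits, which was known for two bases, and a joint
equidistribution theorem with a power saving for the digits of
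irreducible polynomials, which was known for one base. Together these
lead to a local limit theorem that counts the irreducible polynomials in
which every digit of every base occurs a prescribed number of times.
\end{abstract}

\maketitle

\section{Introduction}

Any nonconstant polynomial $Q$ in $A = \FF[T]$ can serve as a base: each
$f \in A$ is uniquely a finite sum $\sum a_jQ^j$ whose digits $a_j$ have
degree less than $\deg Q$. A function $g$ from $A$ to an abelian group
is called (completely) {\it $Q$-additive} if $g(0) = 0$ and
$$
g\Big(\sum_{j \geq 0} a_jQ^j\Big) = \sum_{j \geq 0} g(a_j).
$$
The simplest example is the {\it weight} in base $Q$, the number of
nonzero digits. For $Q = T - c$ it counts the nonzero coefficients of
$f(T+c)$. Do expansions in coprime bases behave independently, and do
they still do so when $f$ is required to be irreducible?

For the integers, questions of this kind go back to Gelfond
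\cite{gelfond}. Kim \cite{kim} proved joint equidistribution of digit
sums in residue classes with a power saving, and Drmota \cite{drmota}
proved a central limit theorem in two bases using Baker's theorem.
Primes were treated in one base by Mauduit and Rivat \cite{mr}. Drmota,
Mauduit, and Rivat added a local limit theorem \cite{dmr1} and
equidistribution in two bases \cite{dmr2}. Two recent preprints
\cite{several}, \cite{local} treat digit sums of primes in any number of
coprime bases and reach a local limit theorem, with an inequality of
Evertse in place of Baker's theorem.

Less is known in $A$. Drmota and Gutenbrunner \cite{dg} showed in 2005
that $A$-valued additive functions in any number of coprime bases are
jointly equidistributed on their image, but their central limit theorem
for real-valued functions is limited to two bases. Along irreducible
polynomials, Car and Mauduit \cite{cm2} gave a sufficient condition for
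an integer-valued additive function in one base to be equidistributed
modulo $m$ with a power saving. We know of no extension of the first
result to three bases, or of the second to two.

There are two obstacles which belong to characteristic $p$. The first is
that the Diophantine inequalities used over $\ZZ$ are false. If $N$ is a
power of $p$, then
\begin{equation}\label{close}
\frac{1}{T^N} - \frac{1}{(T+1)^N} = \frac{1}{T^N(T+1)^N}.
\end{equation}
As a result, every polynomial of degree at most $2N-2$ has the
{\it same} digit in position $N-1$ in the bases $T$ and $T+1$. The second
is that digits add without carries, so a function like
$(\sqrt{-1})^{\text{weight}}$ on $\F_2[T]$ is killed by a few difference
operators. Estimates based on repeated differencing then say nothing.

We deal with both obstacles, for every finite field and any number of
pairwise coprime bases. The digits are linear functions of $f$, so
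their independence is a matter of linear relations, and
Theorem~\ref{indep} shows that all short relations like (\ref{close})
disappear once a small proportion of the positions is discarded. This
gives the joint central limit theorem, for all polynomials and for
irreducible ones (Theorem~\ref{clt}). Theorem~\ref{expsum} bounds
exponential sums over irreducible polynomials uniformly in the digit
functions, and gives joint equidistribution (Corollary~\ref{equi}).
Theorem~\ref{llt} is the local limit theorem for all digit counts in all
the bases. In its smallest case with two bases it says that for odd
$k_1$ and $k_2$, the proportion of irreducible $P \in \F_2[T]$ of degree
$n$ such that $P(T)$ has $k_1$ terms and $P(T+1)$ has $k_2$ terms is
\begin{equation}\label{binary}
\frac{8}{\pi n}
\exp\left(-\frac{2(k_1 - n/2)^2 + 2(k_2 - n/2)^2}{n}\right)
+ o\left(\frac1n\right).
\end{equation}

The following notation is used throughout.

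We fix pairwise coprime nonconstant $Q_1,\dots,Q_s$ in $A$, of degrees
$d_1,\dots,d_s$, and set $D = d_1 + \dots + d_s$. The least common
multiple of the $Q_i - 1$ is $S$. The characteristic of $\FF$ is $p$.
Implied constants, and positive constants $c$ which may change from line
to line, depend only on $q$ and the bases unless we say otherwise.

We write $A_n$ for the space of polynomials of degree less than $n$,
$\MM_n$ for the monic polynomials of degree $n$ (a coset of $A_n$), and
$\PP_n$ for the irreducible members of $\MM_n$. The digit of $f$ in
position $j$ of base $Q_i$ is $\eps_{ij}(f) \in A_{d_i}$. The symbol
$\EE$ denotes an average over a finite set.

Fix a nontrivial additive character of $\FF$. For
$\alpha \in \FF((1/T))$, let $e(\alpha)$ be its value on the coefficient
of $1/T$ in $\alpha$, and let $\|\alpha\| = q^{\deg \{\alpha\}}$, where
$\{\alpha\}$ is the part of $\alpha$ with negative exponents. The
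character $x \mapsto e(\alpha x)$ is trivial on $A_n$ exactly when
$\|\alpha\| < q^{-n}$. If $\alpha \not\in A$ is a rational function whose
denominator has degree at most $n$, then $\|\alpha\| \geq q^{-n}$.

\section{Background}

By a {\it block} we mean an interval of digit positions in one of the
bases. Reading off the digits in a block is a linear map from $A$ onto a
finite group.

\begin{lemma}\label{block}
Let $Q = Q_i$ and $d = d_i$, and consider the block $j_0 \leq j < j_1$ in
base $Q$.

i$)$ The characters of $A$ which depend only on the digits in the block
are the maps $x \mapsto e(\xi x)$, where $\xi = a/Q^{j_1}$ and
$a \in A_{(j_1-j_0)d}$.

ii$)$ Suppose no prime factor of $Q$ divides $g \in A$ more than $j_0$
times. If $x$ is uniformly distributed on a coset of $A_n$ with
$n \geq j_1d$, then the digits of $gx$ in the block are uniform,
independent of each other, and independent of the digits of $gx$ in the
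positions below $j_0$.
\end{lemma}

\begin{proof}
The digits in the block vanish exactly on $A_{j_0d} + Q^{j_1}A$. Since
$\deg \xi < -j_0d$, the characters in i are trivial on this subgroup.
They are distinct, and their number is its index.

In ii, $gx \bmod Q^{j_1}$ is uniform on the ideal of $A/Q^{j_1}$
generated by $g$. This ideal contains $Q^{j_0}$, so the distribution
is unchanged when we add arbitrary digits in the block.
\end{proof}

We call the fractions $\xi$ in Lemma~\ref{block} the {\it frequencies} of
the block.

For a function $\Psi$ with values on the unit circle, set
$\Delta_h\Psi(x) = \Psi(x+h)\overline{\Psi(x)}$. These operators commute
and respect products. Any two of them in succession turn a character
into the constant 1.

\begin{lemma}\label{box}
Let $X$ be a coset of a finite subgroup $V$ of $A$, and let
$H_1,\dots,H_k$ be subgroups of $V$. For $\Psi$ of absolute value $1$ on
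$X$,
$$
\Big|\EE_{x \in X} \Psi(x)\Big|^{2^k} \leq
\EE_{h_1 \in H_1, \dots, h_k \in H_k} \ \EE_{x \in X}
\Delta_{h_1}\cdots\Delta_{h_k}\Psi(x).
$$
\end{lemma}

\begin{proof}
For $k = 1$, the Cauchy--Schwarz inequality bounds the left side by
$\EE_x|\EE_{h_1}\Psi(x+h_1)|^2$, which equals the right side. The general
case follows by induction and convexity.
\end{proof}

A factor of $\Psi$ which is invariant under one of the $H_\nu$ disappears
from the right side. This is how the lemma will be used.

Let $\WW$ be the group of tuples $\varphi = (\varphi_1,\dots,\varphi_s)$,
where $\varphi_i$ maps $A_{d_i}$ to the unit circle and
$\varphi_i(0) = 1$. It is a compact torus, with the invariant metric
$\dist(\varphi,\varphi') = \max_{i,a}|\varphi_i(a) - \varphi_i'(a)|$.
Each $\varphi$ extends by digits to a function on $A$:
$$
F_\varphi(f) = \prod_{i=1}^{s}\prod_{j \geq 0} \varphi_i(\eps_{ij}(f)).
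$$
Let $\WW_k$ be the closed subgroup on which all $(k+1)$-fold differences
of all the $\varphi_i$ equal 1. So $\varphi \in \WW_1$ means each
$\varphi_i$ is a character. The sum of the digits of $f$ in base $Q_i$ is
the remainder of $f$ on division by $Q_i - 1$, so
\begin{equation}\label{periodic}
F_\varphi(f) = \prod_{i=1}^s \varphi_i(f \bmod (Q_i - 1))
\ \ \text{ for } \varphi \in \WW_1.
\end{equation}
These functions depend only on $f \bmod S$. We measure how far $\varphi$
is from this case by
$$
\rho(\varphi) = \dist(\varphi,\WW_1).
$$

For $k \geq 1$, let
$$
U_k(\varphi_i) = \EE_{x,h_1,\dots,h_k \in A_{d_i}}
\Delta_{h_1}\cdots\Delta_{h_k}\varphi_i(x).
$$
This is a power of a Gowers norm. The average over $x$ and $h_k$ is a
squared absolute value, so $0 \leq U_k(\varphi_i) \leq 1$.

\begin{lemma}\label{gowers}
The group $\WW_{k-1}$ is finite. There is $c_k > 0$ such that every
$\varphi \in \WW$ has a component with
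$U_k(\varphi_i) \leq 1 - c_k\dist(\varphi,\WW_{k-1})^2$.
\end{lemma}

\begin{proof}
The continuous function
$$
V(\varphi) = \sum_i (1 - U_k(\varphi_i)) =
\frac12\sum_i \EE |\Delta_{h_1}\cdots\Delta_{h_k}\varphi_i(x) - 1|^2
$$
is invariant under $\WW_{k-1}$ and vanishes exactly on that subgroup.
Near the identity write $\varphi_i = \exp(\sqrt{-1}\,\theta_i)$ with
$\theta_i$ real and small. By Parseval's identity, the mean square of the
$k$-fold additive differences of $\theta_i$ is $2^k$ times the variance
of $\theta_i$. Since $\theta_i(0) = 0$, this is a positive definite form
in $\theta_i$. Therefore $V(\varphi)$ is at least a constant times
$\dist(\varphi,1)^2$ near the identity. So $\WW_{k-1}$ is discrete, and
both claims follow from compactness.
\end{proof}

The last fact we need is that irreducible polynomials are evenly spread
over very short intervals, on average. This is a standard consequence of
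the Riemann hypothesis for curves (cf. Keating and Rudnick \cite{kr}).
As usual, $\Lambda(f) = \deg P$ if $f$ is a power of a monic irreducible
$P$, and $\Lambda(f) = 0$ otherwise.

\begin{lemma}\label{weil}
Let $n$ be large and $h = \lceil 4\log_q n\rceil$. For $P$ uniform in
$\PP_n$, the pair $(P \bmod S, \, P + A_h)$ is within $O(1/n)$, in total
variation, of the uniform distribution on
$(A/S)^{\times} \times (\MM_n/A_h)$.
\end{lemma}

\begin{proof}
Let $G$ be the product of $(A/S)^{\times}$ with the group of units in
$\FF[u]/(u^{n-h+1})$ having constant term 1. The map
$f \mapsto (f \bmod S, \, u^{\deg f}f(1/u))$ is multiplicative on monic
polynomials prime to $S$, and it identifies the set of pairs in the lemma
with $G$. Characters $\chi$ of $G$ thus give the characters of Hayes
\cite{hayes}, which we extend by 0. For $\chi \not= 1$, Weil's theorem
gives
$$
\Big|\sum_{f \in \MM_n} \Lambda(f)\chi(f)\Big| \leq (n + \deg S)q^{n/2};
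$$
see Rhin \cite{rhin}. For $\chi = 1$ the sum is $q^n + O(1)$. Let
$\psi(g)$ be the sum of $\Lambda(f)$ over those $f \in \MM_n$ which map
to $g$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
\sum_{g \in G}\Big|\psi(g) - \frac{q^n}{\# G}\Big| \ll
(\# G)^{1/2}\,nq^{n/2} \ll nq^{n-h/2} \leq \frac{q^n}{n}.
$$
Reducible prime powers contribute $O(q^{n/2})$ in all.
\end{proof}

\section{Independence of Digits}

A linear relation among digits on $A_n$ is a sum of frequencies which has
degree less than $-n$. Equation (\ref{close}) shows such sums can be
short. We will see that the positions in a short relation must then be
special $p$-adically. The method is to differentiate when possible and to
take $p$th roots otherwise. Descents of this kind were applied to exact
equations in characteristic $p$ by Masser \cite{masser} and Derksen
\cite{derksen}. Here the equation is only approximate, and we follow the
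order of a pole through the descent.

\begin{lemma}\label{descent}
Let $k, m \geq 1$ and $B = 2^{k+2}(m+2)D$. Let $Q$ be one of the bases,
$d$ its degree, and $\theta$ a root of $Q$. Let $z$ be a nonzero element
of $Q^{-J}A$, where $J \geq 0$. Let $y_1,\dots,y_l$, with $l \leq k$, each
be an element of $A_D$ times an integral power of a base other than $Q$.
If
$$
\deg(z + y_1 + \dots + y_l) < -Jd - (m+k)Bp^m,
$$
then $\ord_\theta z$ is congruent modulo $p^m$ to a sum of $k$ integers
of the form $ap^t$, with $|a| \leq B$ and $0 \leq t < m$.
\end{lemma}

\begin{proof}
We work over the algebraic closure of $\FF$. Every rational function is
uniquely of the form $y = \sum_{r=0}^{p-1}(T-\theta)^r u_r^p$. Set
$\Car y = u_0$. This Cartier operator is additive, takes polynomials to
polynomials, and satisfies $\Car(u^py) = u\,\Car y$. The $p$ summands of
$y$ have distinct degrees modulo $p$, and distinct orders at $\theta$
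modulo $p$. So $\deg \Car y \leq (\deg y)/p$, and
$\ord_\theta \Car y = (\ord_\theta y)/p$ when $p$ divides
$\ord_\theta y$.

Let $R$ be the product of the bases other than $Q$, and $\Gamma$ the
multiplicative group they generate. Any $G \in \Gamma$ is a unit at
$\theta$, and $RG'/G$ is a polynomial of degree less than $D$. We consider
expressions
\begin{equation}\label{state}
w = z + y_1 + \dots + y_l, \ \ \ \ y_\nu = a_\nu G_\nu,
\end{equation}
where $Q^Jz$ is a nonzero polynomial, $G_\nu \in \Gamma$, and the $a_\nu$
are nonzero polynomials of degree at most $b$. Terms which are zero are
always dropped. At the start $b = D$. Define the {\it gap} of
(\ref{state}) to be $\Omega = -\deg w - Jd$, which may be $+\infty$. If
$l = 0$ then $\Omega \leq 0$. So when the gap is positive we can set
$$
v = \ord_\theta(z/y_1) = \ord_\theta z - \ord_\theta a_1,
$$
and we pass to a new expression in one of two ways.

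Suppose $p$ does not divide $v$. Apply to each term of (\ref{state}) the
operator
$$
\LL y = Ra_1y_1\,(y/y_1)' = Ra_1y' - (Ra_1' + a_1RG_1'/G_1)\,y,
$$
whose coefficients are polynomials of degree at most $b + D$. It kills
$y_1$, and sends each other $y_\nu$ to $G_\nu$ times a polynomial of
degree at most $2b + D$. Since $p$ does not divide $v$, we have
$\LL z \not= 0$ and
$$
\ord_\theta \LL z = \ord_\theta z + \ord_\theta a_1 - 1.
$$
Also $Q^{J+1}\LL z$ is a polynomial. So we get an expression with fewer
terms, with $2b+D$ and $J+1$ in place of $b$ and $J$, and with gap at
least $\Omega - b - 2D$.

Suppose $p$ divides $v$. Any element of $\Gamma$ is the $p$th power of an
element of $\Gamma$ times a divisor of $R^{p-1}$ in $\Gamma$. Choose such
a divisor $g$ with $gG_1 = H_1^p$, and write $gG_\nu = g_\nu H_\nu^p$ in
the same way, with $g_1 = 1$. Apply the operator
$y \mapsto \Car(a_1^{p-1}gy)$. It sends $y_\nu$ to
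$\Car(a_1^{p-1}a_\nu g_\nu)H_\nu$, whose first factor has degree at most
$b + D$. In particular it sends $y_1$ to $a_1H_1$. The order of
$a_1^{p-1}gz$ at $\theta$ is $v + p\ord_\theta a_1$, so the image of $z$
is nonzero and the new value of $v$ is $v/p$. We may replace $b$ by
$b + D$ and $J$ by $\lceil J/p\rceil$, and the new gap is at least
$\Omega/p - b - 2D$.

Continue until there have been $m$ steps of the second kind or the gap is
no longer positive. There are at most $k$ steps of the first kind, each
of which doubles $b + D$, so $b + D \leq B/4$ throughout. Thus a step
lowers the gap by at most $B$, after dividing it by $p$ in the second
case. The gap initially exceeds $(m+k)Bp^m$, so it stays positive.

Therefore $l$ never reaches 0. We make $m$ steps of the second kind, each
dividing $v$ by $p$, and at most $k-1$ steps of the first kind, each
changing $v$ by at most $B$. So the initial value of $v$ is congruent
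modulo $p^m$ to a sum of $k-1$ integers $ap^t$ as in the lemma. Adding
the initial value of $\ord_\theta a_1$ gives the $k$th.
\end{proof}

\begin{theorem}\label{indep}
Let $k \geq 1$ and $\eta > 0$. For all large $n$ there are sets
$J_i \subset \{0,1,\dots,\lfloor n/d_i\rfloor - 1\}$, each omitting at
most $\eta n$ of these positions, with the following property. When $f$
is uniform on a coset of $A_n$, any $k$ of the digits
$$
\eps_{ij}(f), \ \ \ \ 1 \leq i \leq s, \ \ j \in J_i,
$$
are independent and uniformly distributed.
\end{theorem}

\begin{proof}
For a given $m$, call an integer $J$ {\it special} if there are integers
$0 \leq r < r' \leq D$ such that $r - r'J$ is congruent modulo $p^m$ to
one of the sums in Lemma~\ref{descent}. The special integers fill at most
$D^3((2B+1)m)^k$ classes modulo $p^m$. This bound is a polynomial in $m$,
so we can fix $m$ to make it less than $\eta p^m/2$. Let $J_i$ consist of
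those $j \geq 0$ for which $j+1$ is not special and
$$
(j+1)d_i \leq n - (m+k)Bp^m.
$$
At most $\eta n$ positions are omitted when $n$ is large.

If some $k$ of the retained digits are not jointly uniform, a nontrivial
character of these digits is trivial on $A_n$. By Lemma~\ref{block} there
is then a nonempty sum $w$ of at most $k$ fractions
$a_{ij}/Q_i^{j+1}$, with distinct pairs $(i,j)$, $j \in J_i$, and
$0 \not= a_{ij} \in A_{d_i}$, such that $\deg w < -n$.

Choose a base $Q = Q_i$ which occurs in $w$. Let $z$ be the sum of the
terms in that base, $j$ the largest position among them, and $J = j+1$.
The polynomial $Q^Jz$ is congruent to $a_{ij}$ modulo $Q$, so it is not
divisible by $Q$. Hence at some root $\theta$ of $Q$, of multiplicity
$r'$, it vanishes to an order $r < r'$. Then $\ord_\theta z = r - r'J$,
and Lemma~\ref{descent} says $J$ is special. This is a contradiction.
\end{proof}

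We now apply the method of moments, as Bassily and K\'atai \cite{bk} do
for integers and Drmota and Gutenbrunner \cite{dg} do for polynomials.

\begin{theorem}[Joint Central Limit Theorem]\label{clt}
For $1 \leq i \leq s$, let $g_i \colon A \rightarrow \RR$ be
$Q_i$-additive, with mean $\mu_i$ and variance $\sigma_i^2$ on the set of
digits. Let $f$ be uniform in $A_n$, in $\MM_n$, or in $\PP_n$. As
$n \rightarrow \infty$, the random variables
$$
\frac{g_i(f) - \mu_i n/d_i}{\sqrt{n/d_i}}, \ \ \ \ 1 \leq i \leq s,
$$
converge jointly in distribution to independent normal variables with
mean $0$ and variances $\sigma_i^2$.
\end{theorem}

\begin{proof}
First take $f$ in $A_n$ or $\MM_n$, and set
$X_{ij} = g_i(\eps_{ij}(f)) - \mu_i$. Then
$$
g_i(f) - \mu_i n/d_i = \sum_{j < \lfloor n/d_i \rfloor} X_{ij} + O(1),
$$
where constants may now depend on the $g_i$. For each fixed $i$ the
summands are independent, by Lemma~\ref{block}.

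Apply Theorem~\ref{indep} with $k \rightarrow \infty$ and
$\eta \rightarrow 0$ slowly enough as $n \rightarrow \infty$. The
positions outside $J_i$ contribute a sum of mean 0 and variance $o(n)$,
which we can ignore. Any fixed joint moment of the sums
$\sum_{j \in J_i}X_{ij}$ is, for large $n$, exactly what it would be if
all the $X_{ij}$ were independent. The $X_{ij}$ are bounded and
$\#J_i \sim n/d_i$, so after normalization these moments tend to those of
the normal distribution in the theorem. That distribution is determined
by its moments.

On a coset of $A_h$, with $h$ as in Lemma~\ref{weil}, each $g_i$ varies
by $O(\log n)$. So that lemma carries the result from $\MM_n$ to $\PP_n$.
\end{proof}

\section{Sums over Irreducible Polynomials}

In this section $n$ is large, $n_0 = \lfloor n/(8D^2)\rfloor$, and
$$
G(f) = F_\varphi(f)e(\gamma f),
$$
where $\varphi \in \WW$ and $\gamma \in \FF((1/T))$. All estimates are
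uniform in $\gamma$. In each of the next three proofs we single out one
base $Q = Q_i$, of degree $d$, and let $R$ be the product of the others.
We then write $\eps_j$ for $\eps_{ij}$.

We start with the multiples of a polynomial of small degree. Two
differences are enough to remove all bases but one; compare Kim
\cite{kim}.

\begin{lemma}\label{typeone}
For $a \in \MM_{n_1}$ with $n_1 \leq 2n_0$, and $n_2 = n - n_1$,
$$
\EE_{b \in \MM_{n_2}} G(ab) \ll \exp(-c\rho(\varphi)^2n).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{gowers}, choose $i$ with
$U_2(\varphi_i) \leq 1 - c\rho(\varphi)^2$. Let $m = 2n_0$ and
$$
H_1 = A_{2md}, \ \ \ \ H_2 = R^{3md}A_{3md}.
$$
Both lie in $A_{n_2}$, since $n_2 \geq 3mD^2$. In every base, the elements
of $aH_1$ have no nonzero digits in positions $j \geq 3md$. In the bases
other than $Q$, the elements of $aH_2$ have none in positions $j < 3md$.
So when we apply Lemma~\ref{box} to $b \mapsto G(ab)$, the other bases
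disappear, along with $e(\gamma ab)$. Since $\deg(ah_1) < 3md$, the
fourth power of the absolute value of our average is at most
$$
\EE_{h_1, h_2, b} \ \prod_{j < 3m}
\Delta_{\eps_j(ah_1)}\Delta_{\eps_j(ah_2)}\varphi_i(\eps_j(ab)).
$$

No prime divides $a$ more than $m$ times, so Lemma~\ref{block} applies to
$ab$ and to $ah_2$ on the block $m \leq j < 3m$. For fixed $h_1$, the
average over $b$ and $h_2$ therefore has absolute value at most
$$
\prod_{m \leq j < 3m}\omega(\eps_j(ah_1)), \ \ \text{ where } \ \
\omega(y) = \Big|\EE_{x \in A_d}\Delta_y\varphi_i(x)\Big|^2 \in [0,1].
$$
Discard the factors with $j \geq 2m$. The remaining digits of $ah_1$ are
independent and uniform by Lemma~\ref{block}, so the average over $h_1$
is at most $U_2(\varphi_i)^m$.
\end{proof}

Next we consider the bilinear averages
\begin{equation}\label{bilinear}
\Sigma = \EE_{a \in \MM_{n_1}} \ \EE_{b \in \MM_{n_2}}
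\alpha(a)\beta(b)G(ab), \ \ \ \
n_0 < n_1 \leq n_2, \ \ n_1 + n_2 = n,
\end{equation}
where $\alpha$ and $\beta$ are arbitrary functions bounded by 1. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\Sigma|^2 \leq \EE_{a, a' \in \MM_{n_1}}
\Big|\EE_{b \in \MM_{n_2}} G(ab)\overline{G(a'b)}\Big|.
\end{equation}
Our first estimate removes blocks of digits one at a time until a Gowers
norm is left, an idea of Spiegelhofer \cite{spieg} for the Thue--Morse
sequence.

\begin{lemma}\label{generic}
Let $r = 200sD^4 - 1$. Then
$\Sigma \ll \exp(-c\dist(\varphi,\WW_{r-1})^2n)$.
\end{lemma}

\begin{proof}
Choose $i$ as in Lemma~\ref{gowers} with $k = r$. Set
$$
m = \lfloor n_0/(12D^2)\rfloor, \ \ \ \ h = 3Dm, \ \ \ \ Y = (3D+1)Dm,
$$
so $h + Dm \leq Y$ and $3Y \leq n_0$. In each base, cut the first
$100D^4m$ positions into blocks of length $m$. For large $n$ these cover
all the digits of a polynomial of degree $n$. Call the block
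$h \leq j < h + m$ in base $Q$ the {\it target}.

Let $\xi$ be a nonzero frequency of the target and $\eta$ a frequency,
possibly 0, of any other block. We claim
\begin{equation}\label{dioph}
\|x(\xi + \eta)\| \geq q^{-n_2} \ \ \text{ for all nonzero } x \in A_h.
\end{equation}
If $\eta$ belongs to base $Q$, then the character attached to
$\xi + \eta$ is nontrivial on $Q^hA$, so $Q^h(\xi+\eta) \not\in A$. Thus
some prime factor of $Q$ divides the denominator of $\xi + \eta$ more
than $h$ times. This applies to $\xi$ itself, and then it also holds when
$\eta$ belongs to another base, by coprimality. So neither $x\xi$ nor
$x(\xi+\eta)$ lies in $A$.

The denominator of $\xi$ has degree at most $Y$, so
$\|x\xi\| \geq q^{-Y}$. Let the block of $\eta$ start at position $j_0$
in a base of degree $d'$. If $j_0d' \geq Y + h$, then
$\deg(x\eta) < -Y$ and $\|x(\xi+\eta)\| = \|x\xi\|$. Otherwise the
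denominator of $\eta$ has degree at most $Y + h + Dm \leq 2Y$, and
$\|x(\xi+\eta)\| \geq q^{-3Y}$. Either way (\ref{dioph}) holds.

Call a pair $(a,a')$ {\it bad} if, for some nonzero frequency $\xi$ of
the target, we have
$$
\|a\xi + a\eta\| < q^{-n_2} \ \ \text{ or } \ \
\|a\xi + a'\eta'\| < q^{-n_2},
$$
where $\eta$ is a frequency of a block other than the target and $\eta'$
is a frequency of any block. Fix $a'$ and the frequencies. By
(\ref{dioph}), each of these inequalities has at most one solution $a$ in
any coset of $A_h$. A block has at most $q^{Dm}$ frequencies, so the
proportion of bad pairs is $O(q^{2Dm - h}) = O(q^{-Dm})$.

Now fix a pair which is not bad. Reading the digits of $ab$ or of $a'b$
in one of the blocks is a linear function of $b$. There are $r+1$ such
functions $\lambda_0,\dots,\lambda_r$, where $\lambda_0$ reads the target
block of $ab$. The function $G(ab)\overline{G(a'b)}$ is a character of
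$b$ times a product of $r+1$ factors, the $\nu$th depending only on
$\lambda_\nu(b)$. For $\nu \geq 1$, let $H_\nu$ be the kernel of
$\lambda_\nu$ in $A_{n_2}$.

Each $H_\nu$ is mapped by $\lambda_0$ onto $(A_d)^m$. Otherwise some
character $b \mapsto e(\xi ab)$, with $\xi$ a nonzero frequency of the
target, is trivial on $H_\nu$. On $A_{n_2}$ it then agrees with a
character composed with $\lambda_\nu$, and by Lemma~\ref{block} the pair
is bad.

Apply Lemma~\ref{box} with $H_1,\dots,H_r$. Only the factor attached to
$\lambda_0$ survives, and
$\lambda_0(b),\lambda_0(h_1),\dots,\lambda_0(h_r)$ are independent and
uniform. So
$$
\Big|\EE_{b} G(ab)\overline{G(a'b)}\Big|^{2^r} \leq U_r(\varphi_i)^m.
$$
We are done by (\ref{cs}).
\end{proof}

Lemma~\ref{generic} says nothing when $\varphi \in \WW_{r-1}$. In that
case $F_\varphi$ is the exponential of a nonclassical polynomial in the
sense of Tao and Ziegler \cite{tz}. It is then natural to take
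differences in both variables and reach a multilinear form, as Bienvenu
and L\^e \cite{bl} do for quadratic phases. The form is a product over
all permutations. We choose the differences so that only one base and one
permutation contribute.

\begin{lemma}\label{poly}
Let $k \geq 2$ and let $\varphi$ lie in $\WW_k$ but not in $\WW_{k-1}$.
Then $\Sigma \ll \exp(-cn)$, with constants that may depend on $k$.
\end{lemma}

\begin{proof}
Any $k$-fold difference of $G$ is a constant, which we write as
$$
\Theta(x_1,\dots,x_k) = \Delta_{x_1}\cdots\Delta_{x_k}G =
\prod_{i}\prod_{j} \tau_i(\eps_{ij}(x_1),\dots,\eps_{ij}(x_k)).
$$
Here $\tau_i$ is the $k$-fold difference of $\varphi_i$. The functions
$\Theta$ and $\tau_i$ are symmetric, and the identity
$\Delta_{x+y}\Psi(z) = \Delta_x\Psi(z+y)\Delta_y\Psi(z)$ shows they are
characters in each variable. Choose $i$ so that $\tau_i$ is not
identically 1. Then $U_k(\varphi_i) < 1$.

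Let $H_1,\dots,H_k$ be subgroups of $A_{n_2}$. By (\ref{cs}) and
Lemma~\ref{box},
$$
|\Sigma|^{2^{k+1}} \leq \EE_{h_\nu \in H_\nu}
\Big|\EE_{a \in \MM_{n_1}} \Theta(ah_1,\dots,ah_k)\Big|^2.
$$
Apply Lemma~\ref{box} again, in the variable $a$, with subgroups
$V_1,\dots,V_k$ of $A_{n_1}$. We get
\begin{equation}\label{perm}
|\Sigma|^{4^k} \leq \EE_{h_\nu \in H_\nu} \ \EE_{v_\nu \in V_\nu} \
\prod_{\sigma} \Theta(v_1h_{\sigma(1)},\dots,v_kh_{\sigma(k)}),
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,k\}$.

Set $m = \lfloor n_0/(12kD^2)\rfloor$, $L = 6m$, and $J = 2kLd$. We take
the subgroups given by
$$
v_\nu = Q^{L\nu}x_\nu \ \ (\nu < k), \ \ \ \
v_k = R^JQ^{Lk}x_k, \ \ \ \
h_\nu = Q^{L(k-\nu)}y_\nu \ \ (\nu \leq k),
$$
where $x_1,\dots,x_k$ and $y_1$ run over $A_{2md}$, while
$y_2,\dots,y_k$ run over $A_{4md}$. All these elements have degree less
than $12kmD^2 \leq n_0$, as required.

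For any $\sigma$, the first argument of $\Theta$ in (\ref{perm}) has
degree less than $J$ and the last is divisible by $R^J$. So in a base
other than $Q$ there is no position where both have a nonzero digit, and
these bases contribute 1.

In base $Q$, number the consecutive blocks of length $L$ starting from 0.
For $\nu < k$, the nonzero digits of $v_\nu h_{\sigma(\nu)}$ lie in block
$k + \nu - \sigma(\nu)$. Those of $v_kh_{\sigma(k)}$ lie in the blocks
numbered $2k - \sigma(k)$ or higher. So the factor attached to $\sigma$
is 1 unless the numbers $\nu - \sigma(\nu)$ for $\nu < k$ are all equal
and are at least $k - \sigma(k) \geq 0$. Since the sum of
$\nu - \sigma(\nu)$ over all $\nu \leq k$ is 0, this forces $\sigma$ to be
the identity. As $\deg(x_1y_1) < 4md$, the product in (\ref{perm}) equals
\begin{equation}\label{diag}
\prod_{j < 4m} \tau_i\big(\eps_j(x_1y_1),\dots,\eps_j(x_{k-1}y_{k-1}),
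\eps_j(R^Jx_ky_k)\big).
\end{equation}

With probability at least $1 - kdq^{-m}$, no prime factor of $Q$ divides
any $x_\nu$ more than $m$ times. Fix such $x_1,\dots,x_k$. By
Lemma~\ref{block}, applied to the block $m \leq j < 4m$, the average of
(\ref{diag}) over $y_2,\dots,y_k$ has absolute value at most
$$
\prod_{m \leq j < 4m}\omega(\eps_j(x_1y_1)), \ \ \text{ where } \ \
\omega(z) = \EE_{z_2,\dots,z_k \in A_d}\tau_i(z,z_2,\dots,z_k).
$$
Here $0 \leq \omega \leq 1$, because the average over $z_k$ is 0 or 1.
Discard the factors with $j \geq 2m$ and average over $y_1$, using
Lemma~\ref{block} once more. We obtain
$$
|\Sigma|^{4^k} \leq kdq^{-m} + U_k(\varphi_i)^m.
$$
Since $\WW_k$ is finite, this proves the lemma.
\end{proof}

\begin{theorem}\label{expsum}
There is $c > 0$ such that, uniformly for $\varphi \in \WW$ and
$\gamma \in \FF((1/T))$,
$$
\EE_{P \in \PP_n} F_\varphi(P)e(\gamma P) \ll
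n^2\exp(-c\rho(\varphi)^2n).
$$
\end{theorem}

\begin{proof}
First we show every average (\ref{bilinear}) satisfies
\begin{equation}\label{typetwo}
\Sigma \ll \exp(-c\rho(\varphi)^2n).
\end{equation}
Let $r$ be as in Lemma~\ref{generic}, and let $\WW'$ be the finite set of
elements of $\WW_{r-1}$ not in $\WW_1$. On $\WW'$, Lemma~\ref{poly} gives
$\Sigma \ll \exp(-c'n)$ for some $c' > 0$ and all $\gamma$. Fix
$0 < \delta \leq 1$ with $sq^D\delta \leq c'/2$.

Suppose $\varphi = \varphi'\psi$ with $\varphi' \in \WW'$ and
$\dist(\psi,1) \leq \delta$. The Fourier coefficients of $\psi_i$ have
absolute values summing to at most $1 + q^D\delta$. Expanding each digit
factor, we write $F_\psi$ on $\MM_n$ as a linear combination of
characters $e(\gamma'f)$ whose coefficients have absolute values summing
to at most
$$
(1 + q^D\delta)^{s(n+1)} \ll \exp(c'n/2).
$$
So $\Sigma \ll \exp(-c'n/2)$, which implies (\ref{typetwo}) because
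$\rho(\varphi) \leq 2$. For all other $\varphi$,
$$
\dist(\varphi,\WW_{r-1}) \geq \min(\delta,\rho(\varphi)) \geq
\delta\rho(\varphi)/2,
$$
and (\ref{typetwo}) follows from Lemma~\ref{generic}.

Now we use Vaughan's identity. Let $\mu$ be the M\"obius function on
monic polynomials, and let the subscripts $\leq$ and $>$ denote
restriction to degrees at most $n_0$ and greater than $n_0$. From
$\Lambda * 1 = \deg$ and $\Lambda_{>} = \mu * \Lambda_{>} * 1$ we get
$$
\Lambda_{>} = \mu_{\leq} * \deg \ - \ (\mu_{\leq} * \Lambda_{\leq}) * 1
\ + \ \mu_{>} * (\Lambda_{>} * 1).
$$
The two convolutions in parentheses are bounded by the degree. Multiply
by $G$, sum over $\MM_n$, and separate the terms by the degrees of the two
factors. The first two terms on the right lead to sums covered by
Lemma~\ref{typeone}. In the third, both factors have degree greater than
$n_0$, so (\ref{typetwo}) applies, after exchanging them if necessary.
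Therefore
$$
\sum_{f \in \MM_n}\Lambda(f)G(f) \ll n^2q^n\exp(-c\rho(\varphi)^2n).
$$
Reducible prime powers contribute $O(q^{n/2})$, and $n\,\#\PP_n \sim q^n$.
\end{proof}

\begin{corollary}\label{equi}
For $1 \leq i \leq s$, let $g_i$ be a $Q_i$-additive function with values
in a finite abelian group $G_i$. Suppose that for every $i$ and every
nontrivial character $\chi$ of $G_i$, the function $\chi \circ g_i$ on
$A_{d_i}$ is not a character. Then for all $k_i \in G_i$,
$$
\#\{P \in \PP_n : g_1(P) = k_1, \dots, g_s(P) = k_s\} =
\frac{\#\PP_n}{\#G_1 \cdots \#G_s} + O(q^{(1-c)n}),
$$
with constants depending also on the $g_i$.
\end{corollary}

\begin{proof}
Expand the condition in characters of $G_1 \times \dots \times G_s$. Each
nontrivial character gives an average of some $F_\varphi$ with
$\rho(\varphi) > 0$. Now apply Theorem~\ref{expsum}.
\end{proof}

The hypothesis only excludes congruence conditions in disguise. If
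$\chi \circ g_i$ is a character on the digits, then by (\ref{periodic})
the value $\chi(g_i(f))$ is determined by $f \bmod (Q_i - 1)$.

\medskip

\noindent
{\bf Example.}
Let $g_i$ be the weight in base $Q_i$, taken modulo $m_i$. Then
$\chi \circ g_i$ takes a single value $\zeta \not= 1$ on all nonzero
digits, so it is a character only if there are just two digits and
$\zeta = -1$. The weights of irreducible polynomials are therefore
jointly equidistributed modulo $m_1,\dots,m_s$ unless, for some $i$, we
have $q^{d_i} = 2$ and $m_i$ even. The exception is real, since an
irreducible polynomial in $\F_2[T]$ of degree at least 2 has an odd
number of terms.

\section{The Local Limit Theorem}

For a nonzero digit $a \in A_{d_i}$, let $N_{ia}(f)$ be the number of
times $a$ occurs in the expansion of $f$ in base $Q_i$. Set
$$
b_i = q^{d_i}, \ \ \ \ \ell_i = n/d_i, \ \ \ \
t = \sum_{i=1}^s (b_i - 1).
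$$
The vector $N(f) = (N_{ia}(f)) \in \ZZ^t$ determines the value at $f$ of
every $Q_i$-additive function, for every $i$.

There is one arithmetic constraint on this vector, namely
$\sum_a N_{ia}(f)a \equiv f \bmod (Q_i - 1)$. Accordingly, call
$k = (k_{ia}) \in \ZZ^t$ {\it admissible} if there is a class
$u \in (A/S)^{\times}$ such that
\begin{equation}\label{admissible}
u \equiv \sum_{a} k_{ia}a \bmod (Q_i - 1) \ \ \text{ for all } i.
\end{equation}
Such a class is unique. For $n > \deg S$, only admissible vectors occur
on $\PP_n$.

\begin{theorem}[Joint Local Limit Theorem]\label{llt}
Uniformly for admissible $k \in \ZZ^t$, as $n \rightarrow \infty$,
$$
\frac{\#\{P \in \PP_n : N(P) = k\}}{\#\PP_n} =
\frac{q^D}{\#(A/S)^{\times}}\,\Phi_n(k) + o(n^{-t/2}),
$$
where, with $x_{ia} = k_{ia} - \ell_i/b_i$,
$$
\Phi_n(k) = \prod_{i=1}^{s}
\frac{b_i^{b_i/2}}{(2\pi\ell_i)^{(b_i-1)/2}}
\exp\left(-\frac{b_i}{2\ell_i}
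\Big(\sum_{a \not= 0} x_{ia}^2 +
\Big(\sum_{a \not= 0} x_{ia}\Big)^2\Big)\right).
$$
\end{theorem}

Here $\Phi_n$ is the normal density with means $\ell_i/b_i$ in which
different bases are independent and base $Q_i$ has the multinomial
covariance matrix $\ell_i(\delta_{aa'}/b_i - 1/b_i^2)$. As in
\cite{dmr1}, the proof divides a Fourier integral into a part controlled
by exponential sums and a part controlled by the central limit theorem.

\begin{proof}
Write $\varphi^k = \prod_{i,a}\varphi_i(a)^{k_{ia}}$, so
$F_\varphi(f) = \varphi^{N(f)}$. The proportion we want is
\begin{equation}\label{integral}
\int_{\WW} \varphi^{-k} \EE_{P \in \PP_n} F_\varphi(P)\,d\varphi,
\end{equation}
with respect to normalized Haar measure. For $\theta \in \RR^t$, let
$\psi_\theta \in \WW$ have the values $\exp(\sqrt{-1}\,\theta_{ia})$, and
let $|\theta|$ be the maximum norm. Set $\delta = C\sqrt{(\log n)/n}$.
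For large $n$ the boxes
$$
\{\chi\psi_\theta : |\theta| \leq \delta\}, \ \ \ \ \chi \in \WW_1,
$$
are disjoint, and $\rho(\varphi) \geq \delta/2$ outside them. By
Theorem~\ref{expsum} we can fix $C$ so large that the region outside the
boxes contributes $o(n^{-t/2})$ to (\ref{integral}).

Let $|\theta| \leq \delta$ and $\chi \in \WW_1$. With $h$ as in
Lemma~\ref{weil}, the function $F_{\psi_\theta}$ varies by
$O(\delta\log n)$ on each coset of $A_h$, while $F_\chi$ is a function on
$A/S$. So that lemma gives
$$
\EE_{P \in \PP_n} F_{\chi\psi_\theta}(P) =
\kappa(\chi)\EE_{f \in \MM_n}F_{\psi_\theta}(f) + O(\delta\log n),
\ \ \ \ \kappa(\chi) = \EE_{u \in (A/S)^{\times}} F_\chi(u).
$$
The error integrates to $O(\delta^{t+1}\log n) = o(n^{-t/2})$. Up to such
an error, (\ref{integral}) is therefore
\begin{equation}\label{factored}
\Big(\sum_{\chi \in \WW_1}\kappa(\chi)\chi^{-k}\Big) \cdot
\frac{1}{(2\pi)^t}\int_{|\theta| \leq \delta}
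\psi_\theta^{-k}\EE_{f \in \MM_n}F_{\psi_\theta}(f)\,d\theta.
\end{equation}

The group $\WW_1$ is the dual of $\prod_i A_{d_i}$, which has order
$q^D$, and $\chi^k = \prod_i\chi_i(\sum_a k_{ia}a)$. By (\ref{periodic})
and orthogonality, the first factor in (\ref{factored}) is $q^D$ times
the proportion of units $u$ satisfying (\ref{admissible}). This is
$q^D/\#(A/S)^{\times}$.

In the second factor put $\theta = \tau/\sqrt{n}$, and consider the
function of $\tau \in \RR^t$ equal to
$$
\EE_{f \in \MM_n}\exp\Big(\sqrt{-1}\,\sum_{i,a}\tau_{ia}
\frac{N_{ia}(f) - \ell_i/b_i}{\sqrt{n}}\Big)
$$
for $|\tau| \leq \delta\sqrt{n}$, and to 0 elsewhere. By
Theorem~\ref{clt}, applied to $g_i = \sum_a \tau_{ia}N_{ia}$, it converges
pointwise to
$$
\exp\Big(-\sum_{i}\frac{1}{2d_i}\Big(\frac{1}{b_i}\sum_a\tau_{ia}^2 -
\frac{1}{b_i^2}\Big(\sum_a\tau_{ia}\Big)^2\Big)\Big).
$$
For large $n$ we have $\rho(\psi_\theta) \geq |\theta|/2$ on the box, so
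Lemma~\ref{typeone} with $a = 1$ bounds our function by
$O(\exp(-c|\tau|^2))$. The convergence therefore holds in $L^1(\RR^t)$.
By Fourier inversion, the second factor in (\ref{factored}) is
$\Phi_n(k) + o(n^{-t/2})$, uniformly in $k$.
\end{proof}

The main term dominates whenever all $x_{ia}$ are $O(\sqrt{n})$. So for
large $n$, every admissible vector in that range occurs.

\medskip

\noindent
{\bf Example.}
Let $q = 2$, $Q_1 = T$, and $Q_2 = T+1$. Then $S = T(T+1)$, the group
$(A/S)^{\times}$ is trivial, and $(k_1,k_2)$ is admissible when both
entries are odd. Each base contributes
$\sqrt{2/(\pi n)}\exp(-2(k_i - n/2)^2/n)$ to $\Phi_n$, and $q^D = 4$.
This gives (\ref{binary}).

\medskip

\noindent
{\bf Example.}
Use all $q$ bases $T - c$, $c \in \FF$. Then $S = T^q - T$, and $k$ is
admissible when $\sum_a k_{ca}a \not= 0$ for every $c$. We can choose an
admissible $k$ whose entries are $n/q + O(1)$ and do not depend on $c$.
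So in every large degree there is an irreducible $P$ whose $q$ translates
$P(T+c)$ all have the same coefficients, up to order.

\medskip

We have not obtained a rate for the error term in Theorem~\ref{llt}. Nor
have we treated the digits of polynomial values, which Car and Mauduit
\cite{cm1} studied for squares in one base. Finally, coprimality was used
in Lemma~\ref{descent} to keep the other bases away from a pole, and in
Lemmas \ref{typeone}--\ref{poly} to remove them without disturbing base
$Q$. Is it enough to assume the bases are pairwise multiplicatively
independent?

\end{document}
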